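\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\C{{\mathbb C}}
\def\Sym{{\bf Sym}}
\def\SymN{{\bf Sym}(N)}
\def\MR{{\bf MR}}
\def\G{{\mathfrak G}}

\title[The basis theorem for higher order peak algebras]%
{A short proof of the basis theorem\\ for higher order peak algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By cancelling a common factor in a quotient of two power series, we prove
the theorem of Krob and Thibon that the complete peak functions of order
$N$ form a basis of the higher order peak algebra $\SymN$. The only
prerequisite is the product rule for ribbons, and the Hilbert series is
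obtained as a consequence. The same cancellation proves a conjecture of
Aguiar, Novelli and Thibon on the Mantaci--Reutenauer algebra.
\end{abstract}

\maketitle

\section{Introduction}

The higher order peak algebra $\SymN$ is the image of the algebra $\Sym$ of
noncommutative symmetric functions under the $(1-q)$-transform, taken at a
primitive $N$-th root of unity $q=\zeta$. For $N=2$, it is the classical
peak algebra (see \cite{BHT}). Krob and Thibon, who introduced these
algebras, proved that certain sums of ribbons $\Sigma_I^{(N)}$ form a basis
of $\SymN$ \cite[Theorem~3.11]{KT}.

Their proof has two substantial steps. The dimension of each homogeneous
component is first deduced from the diagonalization of the $(1-q)$-transform
by Lie idempotents \cite[Theorem~5.14]{NCSF2}. The ribbons $R_{N^ij}$, of
which the $\Sigma_I^{(N)}$ are products, are then shown to lie in $\SymN$, by
inverting their generating series and applying a discrete Fourier transform
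and a $\lambda$-ring identity. A bijection between two sets of compositions
completes the count. A second argument is indicated in
\cite[Sec.~4.2]{KT}, but it goes through a projector whose properties are
derived from the theorem. The earlier treatment of $N=2$ by Bergeron, Hivert
and Thibon \cite[Sec.~4.1]{BHT} also takes the dimension from the
diagonalization; in that case the basis is also found in \cite{Sch}. More
recently, Grinberg and Vassilieva \cite{GV} obtained the same dimensions on
the quasi-symmetric side, by a recursion on the kernels of block matrices.

We shall replace both steps by one observation. The algebra $\SymN$ is
generated by the coefficients of $\sigma(\zeta t)^{-1}\sigma(t)$, where
$\sigma(t)$ is the series of complete functions, and this quotient does not
change when $\sigma(t)$ is divided on the left by a series in $t^N$. One such
division replaces $\sigma(t)$ by the generating series $\tau(t)$ of the
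ribbons $R_{N^ij}$. Since $\tau(t)-1$ has no term of degree divisible by $N$,
it can be recovered recursively from the quotient. Thus the two series
generate the same algebra, and no dimension has to be computed.

Several ingredients are not new. The factorization (\ref{eq:fact}) and
Lemma~\ref{lem:prod} come from \cite{KT} (proof of Lemma~3.13, and
Lemma~3.15), and are reproved here in a few lines. For $N=2$, identity
(\ref{eq:key}) is the noncommutative tangent formula used in
\cite[Sec.~4.1 and~4.2]{BHT}, where it gives one of the two inclusions.
Factorizations of a similar kind occur in the even-odd decomposition of
characters \cite{ABS} and in the construction of idempotents in \cite{NST}.
Our contribution is the cancellation for arbitrary $N$, and its use in both
directions.

The proof occupies Section~\ref{sec:main}. Section~\ref{sec:MR}, on which it
does not depend, applies the method to a conjecture of \cite{ANT}.

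\section{Preliminaries}

\subsection{Compositions and ribbons}

For a composition $I=(i_1,\ldots,i_r)$ of $n=|I|$, we write $\ell(I)=r$. The
elements of
$$
D(I)=\{\,i_1,\ i_1+i_2,\ \ldots,\ i_1+\cdots+i_{r-1}\,\}
$$
are the {\it descents} of $I$, and we say that the descent $i_1+\cdots+i_k$
{\it ends} the part $i_k$.

Let $\Sym=\bigoplus_n\Sym_n$ be the free associative $\C$-algebra on
$S_1,S_2,\ldots$, with $S_n$ of degree $n$, and put $S_0=1$. All subalgebras
contain $1$. The products $S^I=S_{i_1}\cdots S_{i_r}$ form a basis of $\Sym$.
By triangularity, so do the {\it ribbons}
$$
R_I=\sum_{|J|=|I|,\ D(J)\subseteq D(I)}(-1)^{\ell(I)-\ell(J)}\,S^J\,.
$$
In particular, $R_n=S_n$. For nonempty $I$ and $J$, one has
\cite[Prop.~3.13]{NCSF1}
\begin{equation}\label{eq:rib}
R_I\,R_J=R_{I\cdot J}+R_{I\triangleright J}\,,
\end{equation}
where $I\cdot J$ is the concatenation, and $I\triangleright J$ is obtained
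from it by erasing the descent $|I|$. Indeed, in the sum defining
$R_{I\cdot J}$, the terms having this descent add up to $R_IR_J$, and the
others to $-R_{I\triangleright J}$.

\subsection{The $(1-q)$-transform at a root of unity}

Let $t$ be a central variable and $\sigma(t)=\sum_{n\ge0}S_nt^n$. The {\it
$(1-q)$-transform} of \cite{NCSF2} is the algebra endomorphism $\theta_q$ of
$\Sym$ which sends $\sigma(t)$, coefficientwise, to
$\sigma(qt)^{-1}\sigma(t)$. We fix $N\ge2$ and a primitive $N$-th root of
unity $\zeta$, and we set
\begin{equation}\label{eq:Q}
Q(t)=\sum_{n\ge0}Q_n\,t^n=\sigma(\zeta t)^{-1}\,\sigma(t)\,.
\end{equation}

\begin{definition}
The {\rm peak algebra of order $N$} is $\SymN=\theta_\zeta(\Sym)$, that is,
the subalgebra generated by the $Q_n$. Its component of degree $n$ is denoted
by $\Sym_n(N)$.
\end{definition}

\begin{note}
{\rm In \cite{KT}, the generators are divided by $1-\zeta$, which does not
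affect the algebra. This normalization serves there to define
$\Sym(1)=\Sym$ as a limit. The basis theorem concerns $N\ge2$ only, its index
set being empty in positive degrees for $N=1$. The factor printed as
$\sigma_{-qt}(A)^{-1}$ in \cite[Sec.~2.4]{KT} is to be read as
$\sigma_{qt}(A)^{-1}$ (cf.\ \cite[Sec.~2]{BHT}).}
\end{note}

\section{The basis of complete peak functions}\label{sec:main}

\subsection{Definition and statement}

Write $J\le_N I$ if $I$ can be reached from $J$ by a possibly empty sequence
of moves, each of which splits a part $a+b$ into two positive parts $(a,b)$
with $a<N$. Let $\G_n^{(N)}$ be the set of compositions of $n$ whose parts
are at most $N$ and whose last part is less than $N$. For $n=0$, it consists
of the empty composition, with $R_\emptyset=1$. The {\it complete peak
functions of order $N$} are
$$
\Sigma_I^{(N)}=\sum_{J\le_N I}R_J\,,\qquad I\in\G_n^{(N)}\,.
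$$

\begin{theorem}[Krob and Thibon]\label{thm:main}
For every $n\ge0$, the functions $\Sigma_I^{(N)}$ with $I\in\G_n^{(N)}$ are a
basis of $\Sym_n(N)$.
\end{theorem}

Let us call a {\it block} a composition $N^ij=(N,\ldots,N,j)$, having $i\ge0$
parts equal to $N$ followed by a part $0<j<N$. Cutting after each part less
than $N$, we see that the elements of the sets $\G_n^{(N)}$ are exactly the
concatenations of blocks, each being obtained once.

\begin{example}
{\rm For $N=3$, the blocks of $(1,3,2)$ are $(1)$ and $(3,2)$, and
$$
\Sigma^{(3)}_{(1,3,2)}=R_{(1,3,2)}+R_{(4,2)}=R_1\,R_{(3,2)}\,.
$$}
\end{example}

\subsection{Proof of the theorem}

The argument rests on two lemmas.

\begin{lemma}\label{lem:gen}
The ribbons $R_B$, where $B$ is a block, generate the algebra $\SymN$.
\end{lemma}

\begin{lemma}\label{lem:prod}
If $I$ is the concatenation of the blocks $B_1,\ldots,B_r$, then
$$
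\Sigma_I^{(N)}=R_{B_1}\cdots R_{B_r}\,.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the lemmas, the $\Sigma_I^{(N)}$ with $I\in\G_n^{(N)}$ are the monomials
of degree $n$ in a system of homogeneous generators of $\SymN$. Hence they
span $\Sym_n(N)$. They are linearly independent, because $\Sigma_I^{(N)}$ is
$R_I$ plus ribbons having fewer parts.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
Put
$$
E(t)=\sum_{m\ge0}S_{Nm}\,t^{Nm}\,,\qquad
\tau(t)=\sum_{n\ge0}\tau_n\,t^n
=1+\sum_{i\ge0}\ \sum_{j=1}^{N-1}(-1)^i\,R_{N^ij}\,t^{Ni+j}\,.
$$
We have to show that the $\tau_n$ and the $Q_n$ generate the same algebra.
First,
\begin{equation}\label{eq:fact}
\sigma(t)=E(t)\,\tau(t)\,.
\end{equation}
This is clear in degrees divisible by $N$. In degree $Nm+j$, with $0<j<N$,
it results from $m$ applications of (\ref{eq:rib}):
\begin{align*}
S_{Nm+j}&=S_{Nm}R_j-R_{(Nm,\,j)}\\
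&=S_{Nm}R_j-S_{N(m-1)}R_{(N,\,j)}+R_{(N(m-1),\,N,\,j)}\\
&=\cdots=\sum_{i=0}^m(-1)^i\,S_{N(m-i)}\,R_{N^ij}\,.
\end{align*}

Now substitute (\ref{eq:fact}) in (\ref{eq:Q}). As $E(\zeta t)=E(t)$, this
factor cancels, leaving
\begin{equation}\label{eq:key}
Q(t)=\tau(\zeta t)^{-1}\,\tau(t)\,.
\end{equation}
Since $\tau_0=1$, every $Q_n$ is therefore a polynomial in the $\tau_k$.
Conversely, the coefficient of $t^n$ in $\tau(t)=\tau(\zeta t)\,Q(t)$ gives
$$
(1-\zeta^n)\,\tau_n=\sum_{k=0}^{n-1}\zeta^k\,\tau_k\,Q_{n-k}\qquad(n\ge1)\,.
$$
If $N$ divides $n$, then $\tau_n=0$ by definition. Otherwise, we can divide
by $1-\zeta^n$. By induction, every $\tau_n$ is a polynomial in the $Q_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Let $C$ be the set of descents of $I$ which separate two consecutive blocks,
that is, which end a part less than $N$. By (\ref{eq:rib}), the product
$R_{B_1}\cdots R_{B_r}$ is the sum of the $R_J$, where $J$ is obtained from
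$I$ by erasing a subset of $C$.

These are exactly the compositions $J\le_N I$. Indeed, undoing a move means
erasing a descent which ends a part less than $N$. Any subset of $C$ can be
erased in this way from right to left, since an erasure does not change the
parts ended by earlier descents. A descent outside $C$ can never be erased,
since the part which it ends is initially $N$ and can only grow.
\end{proof}

\subsection{Consequences}

The dimension formula \cite[Prop.~3.5]{KT}, from which the original proof
starts, can now be read off the theorem.

\begin{corollary}
The algebra $\SymN$ does not depend on the choice of $\zeta$. It is freely
generated by the ribbons $R_{N^ij}$ with $i\ge0$ and $0<j<N$, and
$$
\sum_{n\ge0}\dim\Sym_n(N)\,t^n=\frac{1-t^N}{1-t-t^2-\cdots-t^N}\,.
$$
\end{corollary}

\begin{proof}
These generators do not involve $\zeta$, and the monomials in them have been
shown to be linearly independent. There is one generator in each degree not
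divisible by $N$, so that the Hilbert series is the inverse of
$1-\frac{t}{1-t}+\frac{t^N}{1-t^N}$.
\end{proof}

\begin{note}
{\rm We have divided only by the scalars $1-\zeta^j$ with $0<j<N$. The
theorem and its proof are thus valid over any commutative ring containing an
element $\zeta$ for which $\zeta^N=1$ and these scalars are units. This
includes every field with a primitive $N$-th root of unity, whatever its
characteristic.}
\end{note}

\section{An application to the Mantaci--Reutenauer algebra}\label{sec:MR}

Let $\MR$ be the free associative $\C$-algebra on two sequences
$(S_n)_{n\ge1}$ and $(\bar S_n)_{n\ge1}$, graded by $n$, with generating
series $\sigma(t)$ and $\bar\sigma(t)$ of constant term $1$. At $q=\zeta$,
the transform $F\mapsto F^\sharp$ of \cite{ANT} is the algebra endomorphism
given by
$$
\sigma(t)^\sharp=\bar\sigma(\zeta t)^{-1}\sigma(t)\,,\qquad
\bar\sigma(t)^\sharp=\sigma(\zeta t)^{-1}\bar\sigma(t)\,.
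$$
Aguiar, Novelli and Thibon \cite[Sec.~6]{ANT} conjectured the Hilbert series
of its image $\MR^\sharp$, together with a labelling of a basis by colored
compositions, and settled the cases $q=\pm1$. The following statement proves
their conjecture.

\begin{proposition}
The algebra $\MR^\sharp$ is freely generated by elements $\tau_{n,c}$ of
degree $n$, indexed by the pairs $n\ge1$, $c\in\{0,1\}$ such that
$(-1)^c\zeta^n\ne1$. Its Hilbert series is
$$
\frac{1-t^N}{1-2(t+t^2+\cdots+t^N)+\delta(t)}\,,
$$
where $\delta(t)=t^{N/2}$ for $N$ even, and $\delta(t)=0$ for $N$ odd.
\end{proposition}

\begin{proof}
Let $u$ be a central variable with $u^2=1$. For a series $F(t,u)$, denote by
$F_{n,c}$ the coefficient of $t^nu^c$, the index $c$ being read modulo $2$.
Put
$$
s(t,u)=\frac{1+u}{2}\,\sigma(t)+\frac{1-u}{2}\,\bar\sigma(t)\,.
$$
The elements $s_{n,c}=\frac12(S_n+(-1)^c\bar S_n)$, for $n\ge1$, generate
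$\MR$ freely. Evaluating at $u=\pm1$, one checks that
$s^\sharp(t,u)=s(\zeta t,-u)^{-1}s(t,u)$.

Call a pair $(n,c)$ with $n\ge1$ {\it fixed} if $(-1)^c\zeta^n=1$. There is a
factorization $s=E\tau$, with $E(0,u)=\tau(0,u)=1$, such that $\tau_{n,c}=0$
for the fixed pairs and $E_{n,c}=0$ for the other pairs with $n\ge1$. Indeed,
the equation
$$
s_{n,c}=E_{n,c}+\tau_{n,c}
+\sum_{k=1}^{n-1}\sum_{d=0}^1E_{k,d}\,\tau_{n-k,c-d}
$$
determines recursively whichever of $E_{n,c}$ and $\tau_{n,c}$ is not
required to vanish. This element is $s_{n,c}$ plus a polynomial in generators
of smaller degree. The elements so determined are therefore a new system of
free generators of $\MR$. In particular, the $\tau_{n,c}$ with $(n,c)$ not
fixed generate a subalgebra freely.

Since $E(\zeta t,-u)=E(t,u)$, we have
$s^\sharp(t,u)=\tau(\zeta t,-u)^{-1}\tau(t,u)$, so that this subalgebra
contains $\MR^\sharp$. The reverse inclusion follows by induction from
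$$
\bigl(1-(-1)^c\zeta^n\bigr)\,\tau_{n,c}
=s^\sharp_{n,c}
+\sum_{k=1}^{n-1}\sum_{d=0}^1(-1)^d\zeta^k\,\tau_{k,d}\,s^\sharp_{n-k,c-d}\,.
$$
Finally, the fixed pairs are the $(n,0)$ with $n\equiv0\pmod N$ and, for $N$
even, the $(n,1)$ with $n\equiv N/2\pmod N$. The Hilbert series is thus the
inverse of $1-\frac{2t}{1-t}+\frac{t^N+\delta(t)}{1-t^N}$, as stated.
\end{proof}

\end{document}
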